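\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The optimal self-adjoint extension]{Near-horizon modes and the optimal self-adjoint extension for static black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balachandran, de Queiroz and Saa proposed to describe low-energy scalar modes near a black hole horizon by a self-adjoint extension of the wave operator on a region bounded by a wall. We determine the correct extension and its accuracy for static, non-extremal, asymptotically flat black holes in four dimensions, without any spatial symmetry. The boundary condition is the static Dirichlet-to-Neumann map of the exterior. It reproduces the exact reflection matrix with an error asymptotic to $A\omega^2/2\pi$ in operator norm, where $A$ is the horizon area, and no unitary operator does better at this order. Every Dirichlet, Neumann or Robin wall has an error at least of order $\omega$. For Schwarzschild we give the extension in closed form. We also show that a wall needs exactly $\lceil\ell/2\rceil$ internal oscillators to reach the unitarity bound in the multipole $\ell$.
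\end{abstract}

\section{Introduction}

Reflecting walls have long been used in black hole physics, from the brick wall model \cite{BW} to effective theories of echoes \cite{BPR}. Usually the wall takes the place of the horizon. Balachandran, de Queiroz and Saa \cite{BQS} let it take the place of the exterior, and kept the region between the wall and the horizon. Their starting point is a massless field $\varphi=e^{-i\omega t}r^{-1}u\,Y_\ell^m$ on the Schwarzschild spacetime, for which
\begin{equation}\label{radial}
-u''+V_\ell u=\omega^2u,\qquad
V_\ell=\Big(1-\frac{2M}{r}\Big)\Big(\frac{\ell(\ell+1)}{r^2}+\frac{2M}{r^3}\Big).
\end{equation}
Primes denote derivatives in $r_*=r+2M\log(r/2M-1)$. A mode originating at the horizon obeys
\begin{equation}\label{up}
u\simeq e^{i\omega r_*}+R_\ell(\omega)e^{-i\omega r_*}\quad(r_*\to-\infty),\qquad
u\propto e^{i\omega r_*}\quad(r_*\to\infty),
\end{equation}
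and $|R_\ell|\to1$ as $\omega\to0$. In \cite{BQS} the potential is replaced by its exponential near-horizon form and the axis is cut at a finite point. The resulting operator has a $U(1)$ family of self-adjoint extensions, given by $u=\alpha u'$ at the wall. All of them reflect totally, and they are regarded there as physically equivalent. A rectangular barrier suggested the choice $\alpha^{-1}=-\sqrt{\max V_\ell}$. The accuracy of the description was assumed, and the analysis requires spherical symmetry.

Several related facts are known. In one dimension, Robin conditions describe impenetrable barriers at low energy, and the parameter can be found by matching phase shifts \cite{Seba,FCT,AJ}. The low-frequency Schwarzschild amplitudes have been computed by matched expansions and by convergent series \cite{Page,JMO,MST}. The low-frequency absorption cross section equals the horizon area, with or without spherical symmetry \cite{DGM,Hig}. Recent studies of reflecting surfaces \cite{Kam} and of Dirichlet-to-Neumann maps for compact objects \cite{Tas} model what lies behind the surface. As far as we know, none of these works identifies the extension for a general black hole or decides how well a self-adjoint model can do.

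We settle both questions for static black holes. Without symmetry the modes mix, the reflection coefficient becomes an operator $R(\omega)$ on functions on the horizon, and the extensions form an infinite-dimensional family. We will show that one of them, with unitary reflection matrix $R_\Lambda$, satisfies
\begin{equation}\label{main}
R(\omega)=R_\Lambda(\omega)+\frac{A\omega^2}{2\pi}\,\Pi+o(\omega^2)
\end{equation}
in operator norm. Here $A$ is the horizon area and $\Pi$ is the orthogonal projection on the constants. This error is asymptotically the distance from $R(\omega)$ to the whole unitary group. Its coefficient is the one expected from the area law \cite{DGM,Hig}. Every other wall, in a class which includes local and nonlocal conditions, has an error at least of order $\omega$.

For Schwarzschild we will see that the prescription of \cite{BQS} never gives the correct parameter for the potential (\ref{radial}). We will also show that, with $n$ oscillators attached to the wall, the best error in the multipole $\ell$ is of order $\omega^{\min(4n+3,\,2\ell+2)}$.

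\section{Self-adjoint extensions of the near-horizon wave operator}

Consider a metric $-N^2dt^2+h$ on $\mathbb R\times\Sigma$. Here $\Sigma$ is a connected three-manifold whose compact boundary $\cS$ is the horizon, and $N>0$ in the interior. We impose no field equations and make two assumptions.

\begin{enumerate}
\item[(H1)] The horizon is regular and non-extremal. Near each component of $\cS$ one has $h=d\rho^2+\gamma$, where the two-metric $\gamma$ and $N/\rho$ are smooth functions of $\rho^2$ and $y\in\cS$. At $\rho=0$, $N/\rho$ equals a constant $\kappa>0$, which may depend on the component.
\item[(H2)] A smooth closed surface $W$ in the interior of $\Sigma$ divides it into a bounded region $\Omega$, each component of which meets $\cS$, and an exterior $\Omega_+$. The latter is diffeomorphic to the connected complement of a smooth compact obstacle in $\mathbb R^3$. In these coordinates $N-1$ and $h_{ij}-\delta_{ij}$ are $O(r^{-\delta})$ for some $\delta>0$, and each derivative gains a factor $r^{-1}$.
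\end{enumerate}

A mode of frequency $\omega$ satisfies
\begin{equation}\label{wave}
\cH\varphi=\omega^2\varphi,\qquad \cH=-N\,{\rm div}(N\nabla\,\cdot\,),
\end{equation}
and $\cH$ is symmetric in $L^2(N^{-1}dv)$, with $dv$ the volume element of $h$. On $\cS$ and $W$, brackets denote the $L^2$ product with the induced area element, and also the duality between $H^{1/2}(W)$ and $H^{-1/2}(W)$. The unit normal $\partial_n$ on $W$ points into $\Omega_+$.

By a \emph{wall} we mean a Hermitian form $B$ on a subspace $\cD\subset H^{1/2}(W)$ such that $\la f,Bf\ra+C\|f\|_{L^2}^2\ge0$ for some $C$, and such that $\cD$ is complete in the norm whose square is this expression plus $\|f\|^2_{H^{1/2}}$. By the trace inequality, the form
\[
\int_\Omega N|\nabla\varphi|^2dv+\la\varphi|_W,B\varphi|_W\ra,\qquad\varphi|_W\in\cD,
\]
is closed and bounded below in $L^2(\Omega,N^{-1}dv)$. It defines a self-adjoint extension $\cH_B$ of $\cH$ on $C_0^\infty(\Omega)$, with boundary condition
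\begin{equation}\label{bc}
\varphi|_W\in\cD,\qquad N\partial_n\varphi+B\varphi|_W=0\quad\hbox{in }\cD^*.
\end{equation}
The brick wall is $\cD=\{0\}$. The class contains all Robin conditions with a bounded real coefficient of either sign, as well as mixed and nonlocal conditions.

\subsection{The reflection matrix of a wall}

Choose a smooth real function $x$ on $\overline\Omega\setminus\cS$ which vanishes near $W$ and equals $\kappa^{-1}\log N$, up to a constant, near each component of $\cS$. It plays the role of the tortoise coordinate. As in Vasy's method \cite{Vasy}, we factor out the oscillation at the horizon. With $D=N^{-2}\cH$,
\begin{equation}\label{P}
\begin{split}
P(\omega)&=e^{i\omega x}(D-\omega^2N^{-2})e^{-i\omega x}\\
&=D+i\omega\big(2\nabla x\cdot\nabla-(Dx)\big)+\omega^2\big(|\nabla x|^2-N^{-2}\big).
\end{split}
\end{equation}

By (H1), the metric $N^2d\tau^2+h$, with $\tau$ of period $2\pi/\kappa$, is smooth on the product of a disc and the horizon component, and $-D$ is its Laplacian on functions independent of $\tau$. Regularity at the horizon will always refer to this four-dimensional manifold. Let $X$ be the space of functions on $\Omega$ which are $H^2$ in this sense and vanish on $W$, and let $Y=L^2(\Omega,Ndv)$. The Lax--Milgram lemma and elliptic regularity show that $D:X\to Y$ is an isomorphism.

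The functions $Dx$ and $|\nabla x|^2-N^{-2}$ are bounded, again by (H1). The only singular part of $\nabla x\cdot\nabla$ is $\kappa^{-1}\rho^{-1}\partial_\rho$. For a radial function on the disc, $\rho^{-1}\partial_\rho v$ is an eigenvalue of the Hessian, so this term is bounded from $X$ to $Y$. Hence $P(\omega):X\to Y$ is a polynomial in $\omega$, invertible for small $|\omega|$.

Since $\rho^{-1}\partial_\rho v$ and $\partial_\rho^2v$ are square integrable with weight $\rho\,d\rho$, the norm $\|\partial_\rho v(\rho,\cdot)\|_{L^2(\cS)}$ stays bounded as $\rho\to0$. In particular $v\mapsto v|_\cS$ is bounded from $X$ to $L^2(\cS)$.

Let $\omega\neq0$ be real, and consider solutions of (\ref{wave}) in $\Omega$ which are $H^1$ near $W$ and have the form
\begin{equation}\label{state}
\varphi=e^{i\omega x}F+e^{-i\omega x}G,
\end{equation}
with $F$ and $G$ of class $H^2$ near the horizon. The outgoing and ingoing amplitudes $a=F|_\cS$ and $b=G|_\cS$ are determined by $\varphi$. Since $N\partial_\rho x\to1$, while $N\partial_\rho F$ and $N\partial_\rho G$ tend to zero in $L^2(\cS)$, Green's identity for two such solutions is
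\begin{equation}\label{green}
\la\varphi_1,N\partial_n\varphi_2\ra_W-\la N\partial_n\varphi_1,\varphi_2\ra_W
=2i\omega\big(\la a_1,a_2\ra-\la b_1,b_2\ra\big).
\end{equation}

We need two families of solutions. For $f\in H^{1/2}(W)$, let $\tilde f$ be the static solution with boundary value $f$ which is smooth at the horizon, and put
\[
v=\tilde f-P(\omega)^{-1}(P(\omega)-D)\tilde f .
\]
Then $I_\omega f=e^{-i\omega x}v$ is the purely ingoing solution equal to $f$ on $W$. The maps
\[
T(\omega)f=v|_\cS\in L^2(\cS),\qquad \Lambda_-(\omega)f=N\partial_nv|_W\in H^{-1/2}(W)
\]
are bounded and analytic near $\omega=0$.

Next, for $a\in C^\infty(\cS)$ take a smooth extension $\tilde a$ supported near the horizon, and put
\[
\varphi^D_a=e^{i\omega x}\tilde a+e^{-i\omega x}w,\qquad w=-P(\omega)^{-1}e^{2i\omega x}P(-\omega)\tilde a .
\]
This solution vanishes on $W$. We write $R_D(\omega)a=w|_\cS$. Dominated convergence gives $w\to-\tilde a$ in $X$, so that
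\begin{equation}\label{RD}
R_D(\omega)a\to-a\qquad(\omega\to0).
\end{equation}
Every solution (\ref{state}) with $F$ smooth and $F|_\cS=a$ equals $\varphi_a^D+I_\omega f$, with $f=\varphi|_W$. Indeed, $F-\tilde a=O(\rho^2)$, so the difference of the two solutions lies in $e^{-i\omega x}X$, and $P(\omega)$ is injective.

Apply (\ref{green}) to the pairs $(I_{-\omega}g,\varphi_a^D)$, $(I_{-\omega}g,I_\omega f)$ and $(I_\omega g,I_\omega f)$. The first gives $N\partial_n\varphi^D_a=2i\omega T(-\omega)^*a$. The other two give $\Lambda_-(\omega)^*=\Lambda_-(-\omega)$ and $\Lambda_-(\omega)-\Lambda_-(\omega)^*=-2i\omega T(\omega)^*T(\omega)$. Therefore
\begin{equation}\label{Lminus}
\Lambda_-(\omega)=\Lambda_-(0)-i\omega T(0)^*T(0)+O(\omega^2).
\end{equation}
The condition (\ref{bc}) becomes $(\Lambda_-(\omega)+B)f=-2i\omega T(-\omega)^*a$. The reflection matrix $a\mapsto b$ of the wall is thus given by a formula of Krein type \cite{BHS},
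\begin{equation}\label{krein}
R_B=R_D-2i\omega\,T(\omega)Z_B(\omega)T(-\omega)^*,\qquad Z_B=(\Lambda_-+B)^{-1}.
\end{equation}
Here the inverse is taken from $\cD^*$ to $\cD$ and regarded as a map from $H^{-1/2}(W)$ to $H^{1/2}(W)$.

To see that the inverse exists, note first that $T(0)$ is injective. A smooth static solution has a Taylor series $\sum\rho^{2k}v_k(y)$, and the equation expresses $4k^2v_k$ linearly through $v_0,\dots,v_{k-1}$. If $v_0=0$, the solution vanishes to infinite order on $\cS$. It then vanishes in $\Omega$ by strong unique continuation \cite{Aro}.

Now $\la f,\Lambda_-(0)f\ra=\int_\Omega N|\nabla\tilde f|^2dv$, so $\Lambda_-(0)+B$ becomes coercive on $\cD$ after adding a multiple of the $L^2$ product. It is therefore Fredholm of index zero. Let $K$ be its kernel. If $K=0$, then $Z_B$ is analytic at $\omega=0$. If $K\ne0$, put $T_K=T(0)|_K$, which is injective. Taking the Schur complement on $K$ and using (\ref{Lminus}) gives $Z_B=i\omega^{-1}(T_K^*T_K)^{-1}+O(1)$. In that case
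\begin{equation}\label{resonant}
R_B=R_D+2\Pi_K+O(\omega),
\end{equation}
where $\Pi_K$ is the orthogonal projection on $T(0)K$.

The left side of (\ref{green}) vanishes for solutions obeying (\ref{bc}). Hence $R_B(\pm\omega)$ are isometries and $R_B(\omega)^*=R_B(-\omega)$. So $R_B(\omega)$, and in particular $R_D(\omega)$, extends to a unitary operator on $L^2(\cS)$ for all small real $\omega\ne0$.

\subsection{The response of the exterior region}

For ${\rm Im}\,\omega>0$, let $U$ be the decaying solution of (\ref{wave}) in $\Omega_+$ with boundary value $f$, and define $\Lambda_+(\omega)f=-N\partial_nU|_W$. The boundary value of $\Lambda_+$ at real $\omega>0$ corresponds to outgoing waves. Write $U_f^\sigma$ for the solution at $\omega=i\sigma$, and $U_f^0$ for the static solution vanishing at infinity. The static map $\Lambda f=-N\partial_nU^0_f|_W$ satisfies
\begin{equation}\label{Lambda}
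\la f,\Lambda f\ra=\int_{\Omega_+}N|\nabla U_f^0|^2dv\ \ge\ c\|f\|^2_{H^{1/2}},\qquad c>0,
\end{equation}
by the Hardy and trace inequalities. We will prove that
\begin{equation}\label{ext}
\Lambda_+(\omega)=\Lambda-\frac{i\omega}{4\pi}\,|\Lambda1\ra\la\Lambda1|+o(\omega)\qquad(\omega\to0^+)
\end{equation}
in the norm of operators from $H^{1/2}(W)$ to $H^{-1/2}(W)$. Resolvent expansions of this kind are classical for short-range potentials \cite{JK}; for long-range metrics without boundary see \cite{Royer}.

We begin with imaginary frequencies. Green's identity gives
\begin{align}
\la g,(\Lambda_+(i\sigma)-\Lambda)f\ra&=\sigma^2\int_{\Omega_+}N^{-1}\overline{U_g^0}\,U_f^\sigma\,dv,\label{Ga}\\
\la1,\Lambda_+(i\sigma)f\ra&=\sigma^2\int_{\Omega_+}N^{-1}U_f^\sigma\,dv.\label{Gb}
\end{align}
Let $f$ and $g$ range over the unit ball of $H^{1/2}(W)$. The energy estimate bounds $U_f^\sigma$ in $H^1_{\rm loc}$, and hence pointwise on a large fixed sphere, uniformly for $0\le\sigma\le1$. For large $r$, the functions $r^{-1}-r^{-1-\delta/2}$ and $e^{-\sigma r/2}$ are supersolutions of $\cH+\sigma^2$. For small $\sigma$ the maximum principle gives
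\begin{equation}\label{barrier}
|U_f^\sigma|\le C/r\quad\hbox{for large }r,\qquad |U_f^\sigma|\le C\sigma e^{-\sigma r/2}\quad\hbox{for }r\ge1/\sigma .
\end{equation}
In particular (\ref{Ga}) is $O(\sigma)$.

Take any sequence $(\sigma,f,g)$ with $\sigma\to0$. Pass to a subsequence along which $\la1,\Lambda f\ra/4\pi$ and $\la1,\Lambda g\ra/4\pi$ have limits $c_f$ and $c_g$. By (\ref{barrier}) and elliptic estimates, the rescaled functions $\sigma^{-1}U_f^\sigma(\xi/\sigma)$ converge in $C^1_{\rm loc}(\mathbb R^3\setminus\{0\})$ along a further subsequence. The limit is a decaying solution of $\Delta w=w$ with $|w|\le C/|\xi|$, so it is a multiple of $e^{-|\xi|}/|\xi|$. By (\ref{Gb}) the multiple is $c_f$. In the same way $\sigma^{-1}U_g^0(\xi/\sigma)\to c_g/|\xi|$, where the constant is fixed by conservation of the static flux. By dominated convergence, (\ref{Ga}) divided by $\sigma$ tends to
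\[
\bar c_gc_f\int_{\mathbb R^3}\frac{e^{-|\xi|}}{|\xi|^2}\,d\xi=4\pi\bar c_gc_f .
\]
Since the sequence was arbitrary, (\ref{ext}) holds in norm along the imaginary axis.

To reach real frequencies we use a theorem of Bouclet and Burq \cite[Theorem 1.2]{BB}. It concerns the Dirichlet realization of $-\mu^{-1}\partial_j\,\mu g^{jk}\partial_k$ outside a smooth compact obstacle, where $\mu-1$ and $g^{jk}-\delta^{jk}$ decay as in (H2). In three dimensions, for any bounded compactly supported $\chi$, the spectral density $E'$ obeys
\[
\Big\|\frac{d^j}{d\lambda^j}\,\chi E'(\lambda)\chi\Big\|\le C\lambda^{1/2-j},\qquad 0<\lambda\le1,\quad j=0,1 .
\]
The Dirichlet operator $\cH_+$ on $\Omega_+$ has this form, with $\mu=N^{-1}\sqrt{\det h}$ and $g^{jk}=N^2h^{jk}$. Thus $p(k)=k^{-1}\chi E'(k^2)\chi$ and $kp'(k)$ are bounded. The spectral theorem gives
\begin{equation}\label{spectral}
\chi(\cH_+-\omega^2)^{-1}\chi=G_0+\omega^2\int_0^1\frac{2p(k)\,dk}{k^2-\omega^2}+\omega^2G_1(\omega^2),
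\end{equation}
with $G_0$ constant and $G_1$ analytic near zero.

Let $\hat f$ be $U_f^0$ multiplied by a fixed cutoff equal to one near $W$. Then $\cH\hat f$ lies in $L^2$, with fixed compact support and norm at most $C\|f\|_{H^{1/2}}$. The exterior solution is $\hat f-(\cH_+-\omega^2)^{-1}(\cH-\omega^2)\hat f$, and so
\begin{multline*}
\la g,\Lambda_+(\omega)f\ra=\int_{\Omega_+}\big(N\nabla\bar{\hat g}\cdot\nabla\hat f-\omega^2N^{-1}\bar{\hat g}\hat f\big)dv\\
-\big\la(\cH-\bar\omega^2)\hat g,(\cH_+-\omega^2)^{-1}(\cH-\omega^2)\hat f\big\ra_{L^2(N^{-1}dv)} .
\end{multline*}
Insert (\ref{spectral}) and set $\omega=\epsilon\zeta$. The integral term of (\ref{spectral}), divided by $\epsilon$, becomes
\[
\zeta^2\int_0^{1/\epsilon}\frac{2p(\epsilon k)\,dk}{k^2-\zeta^2}.
\]
The densities $p(\epsilon k)$ are uniformly bounded, and uniformly Lipschitz on compact subsets of $(0,\infty)$. By the Plemelj--Privalov estimate for Cauchy integrals, the functions $\epsilon^{-1}(\Lambda_+(\epsilon\zeta)-\Lambda)$ are uniformly bounded and equicontinuous on compact subsets of $\{{\rm Im}\,\zeta\ge0,\ \zeta\neq0\}$. They converge in norm on the imaginary axis. Vitali's theorem gives norm convergence in the open half-plane, and equicontinuity extends it to $\zeta=1$. This proves (\ref{ext}).

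\subsection{The selection of the extension}

A solution in $\Omega$ continues to an outgoing solution on all of $\Sigma$ exactly when $N\partial_n\varphi+\Lambda_+(\omega)\varphi=0$ on $W$. The exact reflection matrix $R(\omega)$ is therefore given by (\ref{krein}), with $Z_B$ replaced by $Z=(\Lambda_-+\Lambda_+)^{-1}$. This inverse exists for small $\omega$ by (\ref{Lambda}) and (\ref{ext}).

Consider the wall $B=\Lambda$, $\cD=H^{1/2}(W)$. By (\ref{Lambda}), its boundary term is the energy of the static field which the boundary values induce outside the wall. The resolvent identity gives
\begin{equation}\label{diff}
R-R_\Lambda=2i\omega\,T(\omega)Z(\omega)\big(\Lambda_+(\omega)-\Lambda\big)Z_\Lambda(\omega)T(-\omega)^* .
\end{equation}
Constants are static solutions in $\Omega$, so $\Lambda_-(0)1=0$ and $T(0)1=1$. Hence $Z_\Lambda(0)\Lambda1=1$ and $T(0)Z_\Lambda(0)\Lambda1=1$. Inserting (\ref{ext}) in (\ref{diff}), we find
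\[
R-R_\Lambda=\frac{\omega^2}{2\pi}\,|1\ra\la1|+o(\omega^2),
\]
which is (\ref{main}), because $|1\ra\la1|=A\Pi$.

Let $e=A^{-1/2}$ be the normalized constant. By (\ref{RD}) and (\ref{krein}), the unit vector $R_\Lambda e$ tends to $-e$. Then (\ref{main}) gives $\|Re\|=1-A\omega^2/2\pi+o(\omega^2)$. For every unitary $\mathcal U$ we have $\|R-\mathcal U\|\ge1-\|Re\|$, so no unitary operator improves on $R_\Lambda$ at this order.

Finally, let $B$ be any other wall. If $K\ne0$, then (\ref{resonant}) and $R=R_D+O(\omega)$ show that $\|R-R_B\|\to2$. If $K=0$, then
\[
R-R_B=2i\omega\,T(0)\big(Z_B(0)-Z_\Lambda(0)\big)T(0)^*+O(\omega^2).
\]
Since $T(0)$ is injective and $T(0)^*$ has dense range, the first term vanishes only if $Z_B(0)=Z_\Lambda(0)$. The range of $Z_\Lambda(0)$ is all of $H^{1/2}(W)$, so this equality forces $\cD=H^{1/2}(W)$ and then $B=\Lambda$. We have proved the following.

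\medskip
\emph{Under {\rm(H1)} and {\rm(H2)}, as $\omega\to0^+$, the extension $\cH_\Lambda$ satisfies {\rm(\ref{main})}, and}
\begin{equation}\label{optimal}
\|R(\omega)-R_\Lambda(\omega)\|\ \sim\ \inf_{\mathcal U\ {\rm unitary}}\|R(\omega)-\mathcal U\|\ \sim\ \frac{A\omega^2}{2\pi}.
\end{equation}
\emph{For every other wall, either $\|R-R_B\|\to2$, or $\|R-R_B\|\sim c_B\,\omega$ with $c_B>0$.}
\medskip

A bounded multiplication operator is compact from $H^{1/2}(W)$ to $H^{-1/2}(W)$, whereas $\Lambda$ is coercive. Thus no Dirichlet, Neumann or Robin wall is the selected one, even if the Robin coefficient varies along $W$.

\subsection{The parameters for the Schwarzschild black hole}

From now on we write $x=r_*$ and take for $W$ the sphere $x=x_w$. We fix the additive constant of Section 2.1 so that the phases agree with (\ref{up}). Our $\alpha$ is a length, equal to $2M$ times the dimensionless parameter of \cite{BQS}.

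The static exterior solution is a Legendre function of the second kind,
\[
u_0=C_\ell\,rQ_\ell(r/M-1),\qquad C_\ell=\frac{(2\ell+1)!!}{\ell!\,M^{\ell+1}},
\]
normalized so that $u_0\sim x^{-\ell}$ at infinity. In the multipole $\ell$, the wall $\Lambda$ is therefore $u=\alpha_\ell u'$, where
\begin{equation}\label{alpha}
\alpha_\ell^{-1}=-\beta_0(x_w),\qquad
\beta_0=-\frac{u_0'}{u_0}=-\Big(1-\frac{2M}{r}\Big)\frac{d}{dr}\log\big[rQ_\ell(r/M-1)\big].
\end{equation}
Since $u_0$ is positive, strictly convex and bounded at infinity, $\beta_0>0$. Moreover $\beta_0'=\beta_0^2-V_\ell\ge\beta_0^2-\max V_\ell$. If $\beta_0\ge\sqrt{\max V_\ell}$ held at one point, it would hold at all later points, contradicting $\beta_0\to0$ at infinity. Hence
\begin{equation}
-\sqrt{\max V_\ell}<\alpha_\ell^{-1}<0
\end{equation}
for every $\ell$ and every position of the wall. The value suggested by the rectangular barrier is never attained.

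We can also treat the exponential potential used in \cite{BQS}. Let $g\simeq e^{-i\omega x}$ be the solution ingoing at the horizon, for either potential. It is analytic near $\omega=0$, because both potentials decay exponentially there. The condition $u'+\beta_wu=0$ gives the reflection coefficient
\begin{equation}\label{Rw}
R_w=-\frac{g'(x_w,-\omega)+\beta_wg(x_w,-\omega)}{g'(x_w,\omega)+\beta_wg(x_w,\omega)} .
\end{equation}
Take $\beta_w$ constant, allowing $\beta_w=\infty$. If the static solution obeying the boundary condition is bounded at the horizon, then $R_w\to1$. Otherwise that solution is asymptotically proportional to $x-s$ for some $s$. It is a multiple of the limit of $\omega^{-1}(g(x,-\omega)+R_wg(x,\omega))$, and $\log(-R_w)$ is odd in $\omega$. Thus $R_w=-e^{2i\omega s}+O(\omega^3)$.

With $H_\ell=\sum_{j=1}^\ell 1/j$, one has $Q_\ell(z)=-\frac12\log\frac{z-1}{2}-H_\ell+o(1)$ as $z\to1$. So the wall (\ref{alpha}) has $s=2M(1-2H_\ell)$. For the exponential potential the static solutions are $I_0(\zeta)$ and $K_0(\zeta)$, with $\zeta=2\sqrt{\ell^2+\ell+1}\,e^{x/4M-1/2}$. Using $K_0(\zeta)=-\log(\zeta/2)-\gamma_E+o(1)$, we obtain the same $s$ exactly when
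\begin{equation}\label{alphanh}
\begin{gathered}
\alpha^{-1}=\frac{d}{dx}\log\big|K_0(\zeta)+k_\ell I_0(\zeta)\big|\,\Big|_{x=x_w},\\
k_\ell=\tfrac12\log(\ell^2+\ell+1)+\gamma_E-H_\ell .
\end{gathered}
\end{equation}
This member of the $U(1)$ family of \cite{BQS} agrees with the wall (\ref{alpha}) up to $O(\omega^3)$. All other members miss $R_\ell$ at order $\omega$ or at order one.

\subsection{Higher multipoles and walls with internal modes}

The bound (\ref{optimal}) comes from the monopole. In a fixed multipole, unitarity only requires an error of at least $1-|R_\ell|$, which is of order $\omega^{2\ell+2}$. To approach this bound we enlarge the Hilbert space by $n$ oscillators $q_j$ of masses $m_j>0$. The squared norm and the energy form are
\begin{gather*}
\int_{-\infty}^{x_w}|u|^2dx+\sum_jm_j|q_j|^2,\\
\int_{-\infty}^{x_w}\big(|u'|^2+V_\ell|u|^2\big)dx+\beta_0(x_w)|u(x_w)|^2+\sum_j\frac{m_j}{\tau_j}|q_j-u(x_w)|^2 .
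\end{gather*}
Here $\tau_j\ge0$, and $\tau_j=0$ stands for the constraint $q_j=u(x_w)$. These define a non-negative self-adjoint operator. Eliminating the $q_j$ gives $u'+\beta_wu=0$ at the wall, with
\begin{equation}\label{rational}
\beta_w=\beta_0(x_w)-\omega^2\sum_{j=1}^n\frac{m_j}{1-\tau_j\omega^2}.
\end{equation}
Such approximations of a boundary response go back to Stieltjes and Krein, and are used in numerical analysis \cite{IDK}. For the lower bounds we allow $\beta_w$ to be any real rational function of $\omega^2$ of degree at most $n$.

Let $\beta(x,\omega)=-u'/u$ for the solution of (\ref{radial}) which is outgoing at infinity. Then $R_\ell$ is (\ref{Rw}) with $\beta$ in place of $\beta_w$. The Wronskian of $g(x,\pm\omega)$ gives
\begin{equation}\label{diff1}
R_\ell-R_w=\frac{2i\omega(\beta-\beta_w)}{(g'+\beta g)(g'+\beta_wg)}\bigg|_{x=x_w}.
\end{equation}
At $\omega=0$ one has $(g'+\beta_0g)u_0=C_\ell/2$, by evaluating this Wronskian at the horizon.

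We need the expansion of $\beta$, which solves $\beta'=\beta^2-V_\ell+\omega^2$. For $1\le k\le\ell$ define
\[
\beta_k=-u_0^{-2}\int_x^\infty u_0^2\Big(\delta_{k1}+\sum_{i=1}^{k-1}\beta_i\beta_{k-i}\Big)dx .
\]
By induction the integrals converge, and $\beta_k=(c_k+o(1))x^{2k-1}$ at infinity, where $c_0=\ell$ and $(2k-1-2\ell)c_k=\delta_{k1}+\sum_{i=1}^{k-1}c_ic_{k-i}$. We claim that
\begin{equation}\label{betaexp}
\beta(x_w,\omega)=\sum_{k=0}^\ell\beta_k(x_w)\omega^{2k}-\frac{i\,\omega^{2\ell+1}}{[(2\ell-1)!!\,u_0(x_w)]^2}+o(\omega^{2\ell+1})
\end{equation}
as $\omega\to0$ along the positive real or the positive imaginary axis.

Consider first flat space, where the outgoing solution is $\hat h(z)=zh^{(1)}_\ell(z)$ with $z=\omega x$. The Riccati equation determines the Laurent coefficients of $-\hat h'/\hat h$ below order $z^{2\ell}$. For real $z$, its real part is odd and its imaginary part is $-|\hat h|^{-2}$. Thus
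\begin{equation}\label{flat}
-\frac{\hat h'(z)}{\hat h(z)}=\sum_{k=0}^\ell c_kz^{2k-1}-\frac{i\,z^{2\ell}}{[(2\ell-1)!!]^2}+O(z^{2\ell+1}).
\end{equation}

On Schwarzschild, put $\beta_*=\sum_{k\le\ell}\beta_k\omega^{2k}$ and $\Theta=\omega^{-2\ell-1}u_0^2(\beta-\beta_*)$. For $x_w\le x\le1/|\omega|$, the polynomial $\beta_*$ solves the Riccati equation up to an error $O(|\omega|^{2\ell+2}(1+|x|)^{2\ell})$. On the same interval $\beta_*-\beta_0=O(|\omega|)$ and $\beta-\beta_*=O(|\omega|)\,\Theta$. Subtracting the two equations gives
\[
\Theta'=\big(2(\beta_*-\beta_0)+\beta-\beta_*\big)\Theta+O(|\omega|),\qquad\hbox{so}\qquad|\Theta'|\le C|\omega|(1+|\Theta|^2).
\]

Fix a small $\eta>0$. Since $V_\ell=\ell(\ell+1)x^{-2}+O(x^{-3}\log x)$, the potential rescaled to the variable $|\omega|x$ converges to the flat one in $L^1(\eta,\infty)$. The Volterra equation for the outgoing solution then shows that $\beta/\omega$, evaluated at $x=\eta/|\omega|$, tends to (\ref{flat}) at $z=\omega x$. Hence $\Theta(\eta/|\omega|)$ tends to $-i[(2\ell-1)!!]^{-2}+O(\eta)$. By the differential inequality, $\Theta$ changes by $O(\eta)$ between this point and $x_w$. Letting $\omega\to0$ and then $\eta\to0$ proves (\ref{betaexp}).

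Suppose now that $\ell\ge1$, so that $u_0$ is square integrable on $(x_w,\infty)$. Let $L$ be the Dirichlet operator $-d^2/dx^2+V_\ell$ on this interval. It is non-negative and has no eigenvalues. Let $\nu$ be the spectral measure of $L^{-1}$ in the vector $u_0/u_0(x_w)$. At $\omega=i\sigma$ the decaying solution is $L(L+\sigma^2)^{-1}u_0$, and its Wronskian with $u_0$ gives
\[
\beta(x_w,i\sigma)=\beta_0(x_w)+\sigma^2\int_0^\infty\frac{d\nu(\tau)}{1+\tau\sigma^2}.
\]
Comparing with (\ref{betaexp}), and using monotone convergence order by order, we find
\[
\int\tau^kd\nu=-\beta_{k+1}(x_w),\qquad 0\le k\le\ell-1 .
\]
The measure $\nu$ has no atoms. We choose the nodes $\tau_j$ and weights $m_j$ in (\ref{rational}) from its quadrature rules \cite{Gautschi}.

If $2n<\ell$, the Gauss rule with $n$ nodes reproduces the moments of order up to $2n-1$. It misses the next one by $\int\prod_j(\tau-\tau_j)^2d\nu>0$. For this wall $\beta-\beta_w$ is exactly of order $\omega^{4n+2}$, and (\ref{diff1}) is exactly of order $\omega^{4n+3}$. Suppose that another rational function of degree at most $n$ gave an error $o(\omega^{4n+3})$. By (\ref{diff1}) it would differ from the Gauss wall by $O((\omega^2)^{2n+1})$. The numerator of the difference has degree at most $2n$ in $\omega^2$, so the two functions would coincide, a contradiction.

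If $\ell=2n$ we use the Gauss rule, and if $\ell=2n-1$ the Gauss--Radau rule with one node at zero. Both have $n$ non-negative nodes and positive weights, and both reproduce all $\ell$ moments. For $\ell=0$ no oscillator is needed. In each case $\beta_w=\beta_*(x_w)+O(\omega^{2\ell+2})$, so (\ref{diff1}) and (\ref{betaexp}) give
\begin{equation}\label{floor}
R_\ell-R_w\sim8\left[\frac{\ell!}{(2\ell-1)!!\,(2\ell+1)!!}\right]^2(M\omega)^{2\ell+2}.
\end{equation}
Since $|R_w|=1$ and $R_w\to-1$, the right side is also asymptotic to $1-|R_\ell|$. It agrees with one half of the known low-frequency transmission probability \cite{Page}. We conclude as follows.

\medskip
\emph{In the multipole $\ell$, and for any position of the wall, the smallest error attainable with $n$ internal modes is of order $\omega^{\min(4n+3,\,2\ell+2)}$. The unitarity bound $1-|R_\ell|$ is reached asymptotically if and only if $n\ge\lceil\ell/2\rceil$.}
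\medskip

In particular, the Robin wall (\ref{alpha}) reaches the bound for $\ell=0$, and its error is exactly of order $\omega^3$ for $\ell\ge1$.

\section{Final remarks}

Two points deserve comment. The first is the equivalence of the extensions discussed in \cite{BQS}. Total reflection and detailed balance involve only the modulus of the reflection coefficient, and they hold for every $\alpha$. The phase, which fixes the time delay, distinguishes the extensions at first order in $\omega$. The selected operator $\cH_\Lambda$ is non-negative by (\ref{Lambda}), so it has none of the imaginary-frequency modes which occur for some other walls.

The second point is the scope of the argument. For a field of mass $m>0$, one adds $m^2N^2$ to $\cH$, and Section 2.1 is otherwise unchanged. The exterior Dirichlet operator is now bounded below by a positive constant, so $\Lambda_+$ is analytic in $\omega^2$ near zero. Formula (\ref{diff}) then gives $R-R_\Lambda=O(\omega^3)$ for the static map of the massive field, and every other wall still has an error at least of order $\omega$.

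The results also apply to the axisymmetric modes of a non-extremal Kerr black hole, with an axisymmetric wall. These modes obey (\ref{wave}) with the lapse and metric of a Boyer--Lindquist slice, which satisfy (H1) and (H2). Extremal horizons and non-axisymmetric modes of rotating black holes are not covered. All the estimates are for a fixed wall, and we have not studied their uniformity as the wall approaches the horizon.

\end{document}
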